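\documentclass[12pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\ts}{\tilde s_{0,1}}

\begin{document}
\title[The time constant in high dimensions]{A short proof of the asymptotics of the time constant in high dimensional first passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Auffinger and Tang proved that the time constant of first passage percolation on $\Z^d$ satisfies $\mu_d(e_1)\sim \log d/(2ad)$ as $d\to\infty$, when the passage times have finite mean and their distribution function obeys $F(x)/x=a+O(1/|\log x|)$ near $0$. The difficult half of their theorem is the upper bound. We give a one-page proof of it, assuming only a finite mean and $F(x)/x\to a$. We grow a cluster inside a hyperplane until it has $d$ vertices, and then leave the hyperplane by the cheapest available edge. The proof needs no isoperimetric inequality, no concentration and no uniform integrability. A short path count then supplies the lower bound and the $L^1$ convergence of the rescaled passage time to the first hyperplane.
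\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, and give the nearest-neighbor edges of $\Z^d$ i.i.d.\ non-negative passage times $(\tau_e)$ with distribution function $F$. Our hypotheses on $F$, which does not depend on $d$, are
\begin{align}
\label{eq:zero}
&\lim_{x\downarrow0}F(x)/x=a\in(0,\infty),\\
\label{eq:mean}
&\E\tau_e<\infty.
\end{align}
A path $\gamma$ has passage time $T(\gamma)=\sum_{e\in\gamma}\tau_e$. We write $T(x,y)$ for the infimum of $T(\gamma)$ over paths from $x$ to $y$, and $T(x,A)=\inf_{y\in A}T(x,y)$. Under \eqref{eq:mean}, the ratio $T(0,ne_1)/n$ converges a.s.\ and in $L^1$ to the \emph{time constant}
\[
\mu_d(e_1)=\lim_{n\to\infty}\frac{\E T(0,ne_1)}{n};
\]
see \cite[Theorem 2.1]{ADH}. The subject of this note is the following theorem of Auffinger and Tang \cite{AT16,AT25}.

\begin{theorem}\label{thm:limit}
Under \eqref{eq:zero} and \eqref{eq:mean},
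\[
\lim_{d\to\infty}\frac{\mu_d(e_1)\,d}{\log d}=\frac1{2a}.
\]
\end{theorem}

Kesten \cite[Section 8]{Kesten} found the order $\log d/d$, and Dhar \cite{Dhar} found the constant for Exponential passage times. The general case was stated in \cite{AT16}, with \eqref{eq:zero} replaced by the stronger condition
\begin{equation}\label{eq:rate}
|F(x)/x-a|\le C/|\log x|\quad\text{for all small }x>0.
\end{equation}
(See also the thesis \cite{Lu} on this problem.) Martinsson \cite{Mar} observed that the rate in \eqref{eq:rate} can be removed by stochastic comparison. The argument for the upper bound in \cite{AT16} had a gap, which the same authors closed in \cite{AT25} by a different method. That bound is the main theorem of \cite{AT25}, and our main purpose is to give it a simpler proof.

\begin{theorem}\label{thm:upper}
Under \eqref{eq:zero} and \eqref{eq:mean},
\[
\limsup_{d\to\infty}\frac{\mu_d(e_1)\,d}{\log d}\le\frac1{2a}.
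\]
\end{theorem}

The matching lower bound is \cite[Proposition 4.1]{AT16}. We reprove it so that the note is self-contained.

\begin{proposition}\label{prop:lower}
Under \eqref{eq:zero} and \eqref{eq:mean},
\[
\liminf_{d\to\infty}\frac{\mu_d(e_1)\,d}{\log d}\ge\frac1{2a}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Theorem \ref{thm:upper} and Proposition \ref{prop:lower} are its two halves.
\end{proof}

We also recover the remaining theorem of \cite{AT25}. Put $\HH_n=\{x\in\Z^d:x_1=n\}$. Call a path \emph{admissible} if it starts at $0$ and stays in $\HH_0$ until its last step, which takes it to $\HH_1$. Let $\ts$ be the infimum of $T(\gamma)$ over admissible paths.

\begin{theorem}\label{thm:L1}
Under \eqref{eq:zero} and \eqref{eq:mean}, as $d\to\infty$,
\[
\frac{2ad\,\ts}{\log d}\to1\quad\text{in $L^1$, and hence in probability.}
\]
\end{theorem}

We now compare our argument with the earlier ones. The proof in \cite{AT25} starts from Dhar's exploration of the Exponential model and follows clusters of all sizes, using the edge-isoperimetric inequality of \cite{BL}. Two infinite recursions give sharp asymptotic bounds on the first two moments of $\ts$. Together with Proposition \ref{prop:lower}, these yield convergence in probability, which a coupling carries over to $F$. Finally, the return to expectations requires uniform integrability, and this rests on Kesten's second moment estimate for the number of fast paths.

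Two observations remove most of this work. First, the exploration can be stopped at $d$ vertices, because from there $\HH_1$ is reached in a further time of order $1/d$. For clusters this small, counting neighbors is an adequate substitute for isoperimetry, and the expected time is a harmonic sum. Second, the coupling can be applied directly to expectations. It fails only if the Exponential time exceeds a fixed $\delta>0$, and we need only that this has probability $o(\log d/d)$. A second moment bound with any constant is enough for that, and the triangle inequality in $L^2$ provides one.

The individual tools are known. The exploration inside $\HH_0$ is Dhar's \cite{Dhar}; see also the account in \cite{BP}, where his recursion is cut off at a finite size for numerical purposes. Couronn\'e, Enriquez and Gerin \cite{CEG} grow a tree in $\HH_0$ and leave it by the cheapest edge in direction $e_1$. Their tree is built one generation at a time and gives the constant $e/4$ in place of $1/2$ for Exponential$(1)$ weights. Waiting times with rates $k(N-k)$ are familiar from Janson's analysis of the complete graph $K_N$ \cite{Janson}, and here $N=2d-1$. The quantile coupling is used in \cite{Janson,Mar,AT25}, and the edge from $0$ to $e_1$ serves as a fallback in \cite{Kesten,AT16,AT25}.

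Section \ref{sec:exp} treats Exponential weights, Section \ref{sec:F} passes to $F$, and Section \ref{sec:upper} deduces Theorem \ref{thm:upper}. Section \ref{sec:lower}, which is not needed for Theorem \ref{thm:upper}, proves Proposition \ref{prop:lower} and Theorem \ref{thm:L1}.

\section{A stopped exploration in the Exponential case}\label{sec:exp}

In this section the edges carry i.i.d.\ Exponential weights $(\xi_e)$ of rate $b>0$. Let $f$ be the edge from $0$ to $e_1$, which we keep in reserve. Set
\begin{equation}\label{eq:m}
m:=\frac1b\bigg(\frac1{2d-1}\sum_{j=1}^{2d-2}\frac1j+\frac1{d-1}\bigg)=\frac{\log d+O(1)}{2bd}.
\end{equation}

\begin{lemma}\label{lem:exp}
There is a random admissible path $\Gamma$, determined by $(\xi_e)_{e\ne f}$ and avoiding $f$, whose weight $S=\sum_{e\in\Gamma}\xi_e$ satisfies
\[
\E S\le m\qquad\text{and}\qquad \E S^2\le 2m^2.
\]
\end{lemma}

\begin{proof}
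Say that a vertex of $\HH_0$ is infected at the time equal to its $\xi$-distance from $0$ inside $\HH_0$. For $k\le d$, let $C_k$ consist of the first $k$ infected vertices, so that $C_1=\{0\}$. For $k<d$, let $W_k$ be the time between the $k$-th infection and the next one, and let $\partial C_k$ be the set of edges from $C_k$ to $\HH_0\setminus C_k$.

At the $k$-th infection, all that is known about an edge of $\partial C_k$ is that its weight exceeds the time for which its endpoint in $C_k$ has been infected. By lack of memory, the excesses are conditionally i.i.d.\ Exponential$(b)$. Their minimum is $W_k$, which is therefore conditionally Exponential with rate $b|\partial C_k|$. Each vertex of $C_k$ has $2d-2$ neighbors in $\HH_0$, and at most $k-1$ of them lie in $C_k$. Hence
\[
b|\partial C_k|\ge r_k:=bk(2d-1-k),\qquad 1\le k\le d-1.
\]

Now consider the $d-1$ edges $\{v,v+e_1\}$ with $v\in C_d\setminus\{0\}$. The exploration has not looked at them, so their least weight $W_d$ is conditionally Exponential with rate $r_d:=b(d-1)$. Let $\Gamma$ follow the route of the infection from $0$ to the minimizing $v$, and then step to $v+e_1$. Then
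\[
S\le W_1+\dots+W_d,\qquad \E W_k\le\frac1{r_k},\qquad \|W_k\|_2\le\frac{\sqrt2}{r_k}.
\]
Since $\frac1{k(2d-1-k)}=\frac1{2d-1}\big(\frac1k+\frac1{2d-1-k}\big)$, we have $\sum_{k=1}^d1/r_k=m$. The triangle inequalities in $L^1$ and $L^2$ give the two bounds.
\end{proof}

\section{Passing to the distribution $F$}\label{sec:F}

In this section we turn Lemma \ref{lem:exp} into a bound for general passage times, valid in every dimension $d\ge2$.

\begin{proposition}\label{prop:F}
Assume \eqref{eq:mean}, and let $b,\delta>0$ be such that $F(x)\ge bx$ for $0\le x\le\delta$. Then, with $m$ as in \eqref{eq:m},
\begin{equation}\label{eq:bound}
\E\ts\le m+\frac{2m^2}{\delta^2}\,\E\tau_e.
\end{equation}
\end{proposition}

\begin{proof}
The variables $1-\exp(-b\xi_e)$ are i.i.d.\ uniform on $(0,1)$, so we may realize the passage times as
\[
\tau_e=\inf\{x\ge0:F(x)\ge1-\exp(-b\xi_e)\}.
\]
If $\xi_e\le\delta$, then $F(\xi_e)\ge b\xi_e\ge1-\exp(-b\xi_e)$, and so $\tau_e\le\xi_e$. On the event $\{S\le\delta\}$ this applies to every edge of $\Gamma$, giving $T(\Gamma)\le S$. Let $\Gamma'$ be $\Gamma$ on this event, and the single edge $f$ otherwise. Then
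\[
\ts\le T(\Gamma')\le S+\tau_f\mathbf 1_{\{S>\delta\}}.
\]
Now take expectations. The variables $\tau_f$ and $S$ are independent, $\E S\le m$, and $P(S>\delta)\le\E S^2/\delta^2\le2m^2/\delta^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

We use the classical fact that, under \eqref{eq:mean},
\begin{equation}\label{eq:classical}
\mu_d(e_1)\le\E\ts;
\end{equation}
see \cite[p.~246]{Kesten} or \cite[Lemma 5.2]{SW}. Remark \ref{rem:direct} shows how to do without this citation.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Fix $b\in(0,a)$. By \eqref{eq:zero}, there is $\delta>0$, independent of $d$, such that $F(x)\ge bx$ on $[0,\delta]$. As $d\to\infty$, the right side of \eqref{eq:bound} is $m+O(m^2)\sim\log d/(2bd)$. Letting $b\uparrow a$, we get
\begin{equation}\label{eq:limsup}
\limsup_{d\to\infty}\frac{d\,\E\ts}{\log d}\le\frac1{2a},
\end{equation}
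and \eqref{eq:classical} completes the proof.
\end{proof}

\begin{remark}\label{rem:direct}
The usual concatenation argument shows directly that $\mu_d(e_1)\le\E T(\Gamma')$, and $\E T(\Gamma')$ is what we bounded in proving \eqref{eq:bound}. Indeed, $\Gamma'$ has at most $d$ edges and depends only on edges inside $\HH_0$ or between $\HH_0$ and $\HH_1$. It ends at $e_1+Z$, where $Z\in\HH_0$ is bounded and, by symmetry, has mean zero. Perform the construction $n$ times, each time starting from the last endpoint. The pieces use fresh edges, so they are i.i.d.\ up to translation, and they lead to $ne_1+Z_1+\dots+Z_n$. For fixed $d$, this point is at expected $\ell^1$-distance $O(\sqrt n)$ from $ne_1$. Join it to $ne_1$ by a shortest lattice path in $\HH_n$, chosen by a fixed rule. These edges are also fresh, so $\E T(0,ne_1)\le n\,\E T(\Gamma')+O(\sqrt n)$.
\end{remark}

\begin{remark}
Under the hypothesis \eqref{eq:rate} of \cite{AT25}, we may apply Proposition \ref{prop:F} with $\delta=d^{-1/4}$ and $b=a-4C/\log d$ once $d$ is large. The last term of \eqref{eq:bound} is then $o(1/d)$, and we obtain the sharper estimate
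\[
\mu_d(e_1)\le\E\ts\le\frac{\log d+O(1)}{2ad}.
\]
\end{remark}

\section{Proofs of Proposition \ref{prop:lower} and Theorem \ref{thm:L1}}\label{sec:lower}

Both results follow from a first moment count of paths, of the kind used in \cite{Kesten,AT16}. We carry it out with Laplace transforms.

\begin{lemma}\label{lem:count}
Assume \eqref{eq:zero} and fix $c>a$. Put $\lambda=2cd$ and $z=d/\log d$. There is a constant $K$ such that, for all large $d$ and all $n\ge1$,
\[
\E\exp\big(-\lambda T(0,\HH_n)\big)\le Kz^{-n}.
\]
\end{lemma}

\begin{proof}
Let $\phi=\E\exp(-\lambda\tau_e)$. Since $F(x)/x$ is bounded on $(0,\infty)$, dominated convergence gives
\[
\lambda\phi=\int_0^\infty\lambda F(u/\lambda)e^{-u}\,du\to a\qquad\text{as }d\to\infty.
\]
Hence $\rho:=(2d-2+z+z^{-1})\phi\to a/c<1$. For a path $\gamma$ from $0$, let $|\gamma|$ be its number of steps and $x_1(\gamma)$ the first coordinate of its endpoint. If $\gamma$ is self-avoiding, then $\E\exp(-\lambda T(\gamma))=\phi^{|\gamma|}$. Moreover, $\exp(-\lambda T(0,\HH_n))$ is at most the sum of $\exp(-\lambda T(\gamma))$ over self-avoiding paths from $0$ to $\HH_n$. Enlarging the sum to all paths from $0$, we find
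\[
z^n\,\E\exp\big(-\lambda T(0,\HH_n)\big)\le\sum_\gamma z^{x_1(\gamma)}\phi^{|\gamma|}=\sum_{k\ge0}\rho^k,
\]
and the last series is bounded for large $d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
By Lemma \ref{lem:count} and Jensen's inequality, for large $d$,
\[
\lambda\,\E T(0,ne_1)\ge\lambda\,\E T(0,\HH_n)\ge n\log z-\log K.
\]
Dividing by $n$ and letting $n\to\infty$ gives $\mu_d(e_1)\ge(\log d-\log\log d)/(2cd)$. Since $c>a$ was arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L1}]
Write $X_d=2ad\,\ts/\log d$. Fix $\epsilon\in(0,1)$, and apply Lemma \ref{lem:count} with $n=1$ and $c=(1+\epsilon)a$. Since $\ts\ge T(0,\HH_1)$, Markov's inequality yields
\[
P(X_d\le1-\epsilon)\le d^{1-\epsilon^2}\,\E\exp(-\lambda\ts)\le Kd^{-\epsilon^2}\log d\to0.
\]
As $0\le(1-X_d)^+\le1$, it follows that $\E(1-X_d)^+\to0$. Also $\limsup_d\E X_d\le1$ by \eqref{eq:limsup}. Therefore
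\[
\E|X_d-1|=(\E X_d-1)+2\,\E(1-X_d)^+\to0.\qedhere
\]
\end{proof}

\begin{remark}
The variance estimate of \cite{AT25} for Exponential$(a)$ passage times follows as well. Take $b=a$ and $\tau_e=\xi_e$, so that $\ts\le W_1+\dots+W_d$. The bounds on $W_k$ in Lemma \ref{lem:exp} hold conditionally on $W_1,\dots,W_{k-1}$, so $\E[W_jW_k]\le1/(r_jr_k)$ for $j<k$. Since $r_k\ge akd$ for $k<d$, we get
\[
\E\ts^2\le m^2+\sum_{k=1}^d r_k^{-2}=m^2+O(d^{-2}).
\]
Theorem \ref{thm:L1} gives $\E\ts\sim m$, and so $\operatorname{Var}(\ts)=o\big((\log d/d)^2\big)$.
\end{remark}

\end{document}
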